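# The critical Trudinger–Moser inequality with a curvature constraint: orthonormal systems and a topological constant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Y. Yang proved a critical Trudinger–Moser inequality on closed surfaces with $\chi\neq0$, for one function satisfying $\int K_gu\,dv_g=0$. We prove it for the sum of squares of $N$ orthonormal functions, with the same exponent $4\pi$. After weighting by the Robin function, the constant is $C(N+|\chi|)$ with $C$ absolute, and this order is optimal. We also find the asymptotics of the best constant as $N\to\infty$. The proof rests on a lossless endpoint inequality for orthonormal systems, which is new even in the plane.

## 1. Known results and new results

Let $(\Sigma,g)$ be a smooth closed connected surface, orientable or not, with Euler characteristic $\chi\ne0$ and Gaussian curvature $K_g$. Write $D(f)=\int|\nabla f|^2$, and $D_E(f)$ for the integral over a set $E$. Put
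$$\mathscr K=\Big\{f\in H^1(\Sigma):\int K_gf\,dv_g=0\Big\},\qquad \lambda_g=\inf_{0\neq f\in\mathscr K}\frac{D(f)}{\|f\|_2^2}>0 .$$
For $\alpha<\lambda_g$, let $\mathcal H_\alpha$ be $\mathscr K$ with the Hilbert norm $(D(f)-\alpha\|f\|_2^2)^{1/2}$. For a system $u=(u_1,\dots,u_N)$ write $|u|^2=\sum u_j^2$ and $D(u)=\sum D(u_j)$. Define
$$S_N(g,\alpha)=\sup\Big\{\int_\Sigma e^{4\pi|u|^2}dv_g:\ u_1,\dots,u_N\text{ orthonormal in }\mathcal H_\alpha\Big\}.$$

### Known results

**One function.** The main theorem of Yang [15] says that $S_1(g,\alpha)<\infty$ and that $4\pi$ cannot be increased. It builds on Moser [10], Fontana [8] and [14]. Later variants treat other weights [17] and $L^p$ terms [16]. These results concern a fixed metric. For mean-zero functions, Bronstein [3] obtained uniform constants under bounds on the systole, isoperimetric constant and curvature.

**Orthonormal systems.** The best results I know are planar, and both lose something at the endpoint. For $D$-orthonormal systems in $H_0^1(\Omega)$, with $\Omega$ bounded, Arora, Nam and Nguyen [1] proved
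$$\int_\Omega e^{4\pi(1-\varepsilon)|u|^2}dx\le e^8\varepsilon^{-4}|\Omega|N,\qquad 0<\varepsilon\le\tfrac14. \tag{1}$$
For orthonormal systems in $H^1(\mathbb R^2)$, Nguyen and Tran [11] recently proved
$$\int_{\mathbb R^2}\frac{e^{4\pi|u|^2}-1-4\pi|u|^2}{|u|^2}\,dx\le C\Big(N-1+\int|u|^2dx\Big). \tag{2}$$

### New results

Let $G_\alpha$ be the Green kernel of $\mathcal H_\alpha$ (see §3). Its Robin function, denoted $A_p$ in [15], is
$$A_\alpha(x)=\lim_{y\to x}\Big(G_\alpha(x,y)+\frac1{2\pi}\log d_g(x,y)\Big).$$
Put $M(g,\alpha)=\max_\Sigma e^{4\pi A_\alpha}$. Throughout, $C$ denotes an **absolute** constant.

**Theorem 1.** For every $(\Sigma,g)$ as above, every $0\le\alpha<\lambda_g$, and all orthonormal $u_1,\dots,u_N\in\mathcal H_\alpha$,
$$\int_\Sigma\exp\Big(4\pi\sum_{j=1}^Nu_j^2-4\pi A_\alpha\Big)dv_g\le C\,(N+|\chi|). \tag{3}$$
Moreover,
$$\pi e\,N\,M(g,\alpha)\le S_N(g,\alpha)\le C\,(N+|\chi|)\,M(g,\alpha). \tag{4}$$
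The order $N+|\chi|$ is optimal: there are $c>0$ and surfaces with $|\chi|\to\infty$ on which $S_N(g,0)\ge c(N+|\chi|)M(g,0)$ for all $N$.

For $\alpha<0$ the norm is larger, so $S_N(g,\alpha)\le S_N(g,0)$ by (5) below. Thus Theorem 1 contains Yang's inequality in its whole range. It is stronger already for $N=1$. It determines Yang's supremum up to a topological factor, uniformly over all metrics and all $\alpha\in[0,\lambda_g)$.

The next theorem removes both the $\varepsilon$ in (1) and the denominator in (2). Call a system $u$ in a real Hilbert space *Bessel* if $\|\xi\cdot u\|\le|\xi|$ for all $\xi\in\mathbb R^N$.

**Theorem 2.**

(a) If $\Omega\subset\mathbb R^2$ is open with finite area and $u$ is Bessel in $(H^1_0(\Omega),D)$, then
$$\int_\Omega(e^{4\pi|u|^2}-1)\,dx\le C|\Omega|\,D(u).$$

(b) If $u$ is Bessel in $H^1(\mathbb R^2)$, then
$$\int_{\mathbb R^2}(e^{4\pi|u|^2}-1)\,dx\le C\sum_j\|u_j\|_{H^1}^2.$$

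For orthonormal systems the right sides are $C|\Omega|N$ and $CN$. Complex orthonormal systems are included, since their real and imaginary parts form a real Bessel system.

Let $B_r$ be the planar disc of radius $r$ centred at $0$. Let $s_n$ be the supremum of $\int_{B_1}e^{4\pi|u|^2}dx$ over orthonormal $n$-element systems in $(H_0^1(B_1),D)$, with $s_0=\pi$. By Theorem 2, the number
$$\kappa=\sup_{n\ge0}\frac{s_n}{n+1}$$
is finite.

**Theorem 3.** For every $(\Sigma,g)$ as above and $0\le\alpha<\lambda_g$,
$$\lim_{N\to\infty}\frac{S_N(g,\alpha)}N=\kappa\,M(g,\alpha).$$
Also $\kappa\ge\pi e^{2\gamma}>\pi e$, where $\gamma$ is Euler's constant.

**Corollary 4.**

(a) Let $g=e^\phi g_0$, where $g_0$ is the unit round metric on $S^2$. Let $\mathcal L=\int(|\nabla\phi|^2+4\phi)\,dv_{g_0}$ be the Liouville energy of $g$. Then
$$4\pi Ne^{\mathcal L/16\pi}\le S_N(g,0)\le CNe^{\mathcal L/16\pi}.$$

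(b) Fix $(\Sigma,g)$, and let $\varphi_1,\dots,\varphi_m$ be an $L^2$-orthonormal basis of the $\lambda_g$-eigenspace of $D$ on $\mathscr K$. As $\alpha\uparrow\lambda_g$, uniformly in $N$,
$$\log S_N(g,\alpha)=\frac{4\pi\max_\Sigma\sum_{j\le m}\varphi_j^2}{\lambda_g-\alpha}+\log N+O(1).$$

The proofs of (3), (4) and Theorem 3 use only that $K_g$ is smooth with nonzero integral. Any such weight, for instance $1$, may replace it. I do not determine $C$ or $\kappa$, and I do not treat extremals for $N\ge2$.

**Credit for ideas.** Covering by discs of equal mass is a classical device for eigenvalue estimates, due to Birman, Solomyak and Rozenblum; see [13]. The level $\pi e$ is due to Carleson and Chang [6], and its Robin factor to Flucher [7]. On a disc, $e^{-4\pi A}dx$ is the hyperbolic measure used by Mancini and Sandeep [9]. The case $N=1$ of Theorem 2(b) is due to Ruf [12].

The only sharp exponential inequality we assume is Moser's: $\int_{B_2}e^{4\pi f^2}dx\le C$ for $f\in H_0^1(B_2)$ with $D(f)\le1$.

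## 2. The planar inequality

Replacing $u$ by $Ou$, with $O\in O(N)$, preserves $|u|^2$, the sum $\sum\|u_j\|^2$, orthonormality and the Bessel property. We call this a *rotation*. Diagonalising the Gram matrix of a Bessel system gives
$$|u|^2=\sum_jt_jv_j^2,\qquad 1\ge t_1\ge t_2\ge\dots>0,\qquad\sum_j t_j=\sum_j\|u_j\|^2, \tag{5}$$
with at most $N$ orthonormal functions $v_j$.

Let $X$ be the space of $f\in H^1(B_2)$ with mean zero on $\partial B_2$, normed by $D(f)^{1/2}$. Put $\delta=1/50$.

**Lemma 5.** If $F$ is a Bessel system in $X$ and $\sum_{j\ge2}D(F_j)\le\delta$, then $\int_{B_1}e^{4\pi|F|^2}dx\le C$.

*Proof.* **Step 1: one function.** Let $f\in X$ with $D(f)\le1$. Write $f=f_0+h$ with $f_0\in H_0^1(B_2)$ and $h$ harmonic. Then $D(f_0)+D(h)\le1$. Since $h(0)=0$, we have $h^2\le CD(h)$ on $B_1$. By Cauchy–Schwarz,
$$f^2\le \frac{f_0^2}{D(f_0)}+\frac{h^2}{D(h)},$$
where a term with zero denominator is omitted. Moser's inequality gives
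$$\int_{B_1}e^{4\pi f^2}dx\le C. \tag{6}$$

**Step 2: two functions.** We show that for orthonormal $v,w\in X$,
$$\int_{B_1}e^{4\pi(v^2+\delta w^2)}dx\le C. \tag{7}$$
Since $\nabla v=0$ almost everywhere on each level set, the function $c\mapsto D_{\{|v|\le c\}}(v)$ is continuous. Choose $c>0$ where it equals $1/2$.

The functions $z_1=\min(|v|,c)$ and $z_2=(|v|-c)_+$ each have energy $1/2$. Their means $m_i$ on $\partial B_2$ are at most the mean of $|v|$, which is at most $C$ by the trace and Poincaré inequalities. From $7z_i^2\le8(z_i-m_i)^2+56m_i^2$ and (6) we get $\int_{B_1}e^{7\pi z_i^2}\le C$.

Let $Z=B_1\cap\{c<|v|<10c\}$. We split $B_1$ into three parts.

*On $B_1\setminus Z$* we have $5v^2\le7\max(z_1,z_2)^2$. Hence $\int_{B_1\setminus Z}e^{5\pi v^2}\le C$. Hölder's inequality with exponents $5/4$ and $5$, together with (6) for $w$, bounds this part of (7).

*On $Z\cap\{|w|\ge20c\}$* we have $v^2+\delta w^2\le w^2$, and (6) applies.

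*The rest* is covered by the sets $Z_k=Z\cap\{k\le|w|<k+1\}$, for integers $0\le k\le20c$. Put $s=k/(20c)\le1$. On $Z_k$ we have $s|v|\le|w|$ and $s|v||w|\ge k^2/20$. Therefore
$$\max_\pm\frac{(v\pm sw)^2}{1+s^2}-v^2=\frac{2s|v||w|+s^2w^2-s^2v^2}{1+s^2}\ge\frac{k^2}{40}.$$
By orthogonality, $(v\pm sw)/\sqrt{1+s^2}$ are unit vectors in $X$. So (6) gives
$$\int_{Z_k}e^{4\pi(v^2+\delta w^2)}dx\le C\exp\Big(4\pi\Big[\frac{(k+1)^2}{50}-\frac{k^2}{40}\Big]\Big).$$
This is summable over $k\ge0$, which proves (7).

**Step 3.** Apply (5) to $F$. Since $t_1\ge D(F_1)$, we have $\sum_{j\ge2}t_j\le\delta$. Thus $|F|^2$ is at most a convex combination of $v_1^2$ and the functions $v_1^2+\delta v_j^2$, $j\ge2$. Convexity of the exponential, (6) and (7) finish the proof. ∎

### Proof of Theorem 2

In case (a), scale so that $|\Omega|=\pi$, extend functions by zero, and let $q=D$. In case (b), let $q=\|\cdot\|_{H^1}^2$. Write $q_E$ for the same integral over $E$.

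Given a centre $x$, let $\bar\phi(s)$ be the mean of $\phi$ on the circle $|y-x|=s$, and let $R=\{2<|y-x|<3\}$. In both cases, every $\phi$ in the space satisfies
$$\bar\phi(2)^2\le C_1q_R(\phi), \tag{8}$$
with $C_1$ absolute. This is the trace inequality. In case (a) we combine it with Poincaré's inequality, since $\phi$ vanishes on at least $4/5$ of $R$.

Let $\nu=(|\nabla u|^2+|u|^2)\,dx$. Then $\nu(\mathbb R^2)\le C\sum q(u_j)$, using Faber–Krahn in case (a). Fix a small absolute $\delta_0\in(0,\delta/2]$. For each $x$, let $B=B(x,r)$, where $r\in(0,1]$ is maximal with $\nu(B)\le\delta_0$. By the Besicovitch covering theorem, countably many of these discs cover the plane, up to a null set, with multiplicity at most $C$. It therefore suffices to prove
$$\int_B(e^{4\pi|u|^2}-1)\,dx\le C\nu(B). \tag{9}$$

**Case $r=1$.** We may assume $\nu(B)>0$. The scalar function $|u|$ has squared $H^1(B)$ norm at most $\nu(B)$. Extension and Moser's inequality give $\int_Be^{c_0|u|^2/\nu(B)}\le C$ for an absolute $c_0>0$. Choose $\delta_0\le c_0/4\pi$. Then (9) follows from $e^{\theta t}-1\le\theta(e^t-1)$ with $\theta=4\pi\nu(B)/c_0\le1$.

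**Case $r<1$.** Here $\nu(B)=\delta_0$, so we must bound the integral by $C$. Take $x=0$ and put $a=\bar u(r)\in\mathbb R^N$.

Let $f=u-a$ on $B_r$. Extend each component to $B_{2r}$ with least Dirichlet energy, imposing no condition on the outer circle. This extension is linear in the data. It has mean zero on $\partial B_{2r}$, because otherwise subtracting its radial part on the ring would lower the energy. Reflection in $\partial B_r$ gives a competing extension, so
$$D_{B_{2r}}(f)\le2D_{B_r}(u)\le\delta .$$

Let $\phi=\xi\cdot u$. On every ring centred at $0$, the functions $\bar\phi$ and $\phi-\bar\phi$ are $D$-orthogonal. Also $\phi-\bar\phi$ is a competing extension of $\xi\cdot f$. Hence
$$D_{B_{2r}}(\xi\cdot f)+D_{B_2\setminus B_r}(\bar\phi)+q_R(\phi)\le q(\phi)\le|\xi|^2 .$$
Put $L=\frac1{2\pi}\log\frac2r+C_1+1$. We have
$$(\bar\phi(r)-\bar\phi(2))^2\le\frac1{2\pi}\log\frac2r\cdot D_{B_2\setminus B_r}(\bar\phi).$$
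With (8) and Cauchy–Schwarz, this gives $(\xi\cdot a)^2\le(L-1)\big(D_{B_2\setminus B_r}(\bar\phi)+q_R(\phi)\big)$. Consequently $|a|^2\le L-1$, and
$$D_{B_{2r}}(\xi\cdot f)+\frac{(\xi\cdot a)^2}{L}\le|\xi|^2\qquad(\xi\in\mathbb R^N). \tag{10}$$

Rotate so that $a=(a_1,0,\dots,0)$, and put $\theta=1-a_1^2/L>0$. By (10), the system
$$F=(f_1/\sqrt\theta,\ f_2,\dots,f_N)$$
is Bessel for $D_{B_{2r}}$. After rescaling, it satisfies the hypotheses of Lemma 5. Cauchy–Schwarz gives $(a_1+f_1)^2\le L+f_1^2/\theta$, so $|u|^2\le L+|F|^2$ on $B_r$. Therefore
$$\int_{B_r}e^{4\pi|u|^2}dx\le Cr^2e^{4\pi L}\le C .\qquad∎$$

## 3. Green functions and localisation

A *chart* is an open set $\Omega\subset\Sigma$ conformally identified with $B_1$, or with a cylinder $(0,T)\times\mathbb R/2\pi\mathbb Z$ with $T>2$. We require the conformal factor to be bounded above and away from zero; these bounds will not enter the estimates. The *core* of the chart is $B_{1/2}$, or $\{1<t<T-1\}$, respectively.

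We use the spaces $\mathcal H_\alpha$, and the spaces $(H_0^1(\Omega),D)$ for charts $\Omega$, extending functions by zero. The Green kernel $G$ of such a space is defined by requiring that $G\sigma$ represent the functional $f\mapsto\int\sigma f\,dv_g$. As we now check, $G+\frac1{2\pi}\log d_g$ is continuous across the diagonal in each case. Its diagonal value is the Robin function, written $A_\alpha$ or $A_\Omega$.

**The spaces $\mathcal H_\alpha$.** Let $\mathcal G$ be the usual mean-zero Green function of any metric conformal to $g$; see [2] for its logarithmic singularity. Put $\mu=K_g\,dv_g/(2\pi\chi)$ and $P=\mathcal G\mu$. Then
$$G_0(x,y)=\mathcal G(x,y)-P(x)-P(y)+\int P\,d\mu . \tag{11}$$
Let $\varphi_j$ be an $L^2$-orthonormal eigenbasis of $D$ on $\mathscr K$, with eigenvalues $\lambda_g=\lambda_1\le\lambda_2\le\cdots\to\infty$. The sum $\sum\lambda_j^{-2}\varphi_j(x)^2=\|G_0(x,\cdot)\|_2^2$ is continuous, so it converges uniformly by Dini's theorem. Hence
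$$G_\alpha(x,y)-G_0(x,y)=\sum_j\frac{\alpha\,\varphi_j(x)\varphi_j(y)}{\lambda_j(\lambda_j-\alpha)} \tag{12}$$
is continuous.

**Charts.** Multiplying the metric by $e^\phi$ adds $\phi/4\pi$ to $A_\Omega$. So the measure $e^{-4\pi A_\Omega}dv_g$ is conformally invariant. On the disc,
$$e^{-4\pi A_\Omega}dv_g=(1-|z|^2)^{-2}\,d^2z . \tag{13}$$
On the flat cylinder, Fourier expansion in $\theta$ shows that the Robin function is
$$\frac{t(T-t)}{2\pi T}+\frac1{2\pi}\sum_{k\ge1}\frac1k\left[\frac{(1-e^{-2kt})(1-e^{-2k(T-t)})}{1-e^{-2kT}}-1\right].$$
On the core, the bracket is at least $-2e^{-2k}$. So there, uniformly in $T$,
$$e^{-4\pi A_\Omega}dv_g\le Ce^{-2t+2t^2/T}\,dt\,d\theta . \tag{14}$$

The function $A-|u|^2$ is the Robin function of the orthogonal complement of $u$. This explains the following monotonicity.

**Lemma 6.** Let $\mathcal H,\mathcal H'$ be two of the above spaces, with Robin functions $A,A'$. Let $u,u'$ be finite orthonormal systems in them, with orthogonal complements $\mathcal F,\mathcal F'$. Suppose that $\mathcal F'\subset\mathcal F$ and that $\|f\|_{\mathcal H}\le\|f\|_{\mathcal H'}$ on $\mathcal F'$. Then, almost everywhere on the common domain,
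$$|u|^2-A\le|u'|^2-A'.$$

*Proof.* Let $\ell$ be the average over a small geodesic disc centred at $x$. By Pythagoras' theorem and the hypotheses,
$$\|\ell\|_{\mathcal H^*}^2-|\ell(u)|^2=\|\ell\|_{\mathcal F^*}^2\ge\|\ell\|_{\mathcal F'^*}^2=\|\ell\|_{\mathcal H'^*}^2-|\ell(u')|^2 .$$
The difference $\|\ell\|_{\mathcal H^*}^2-\|\ell\|_{\mathcal H'^*}^2$ is the double average of $G-G'$ over the disc. It tends to $A(x)-A'(x)$ as the disc shrinks. The claim follows at the Lebesgue points of $u$ and $u'$. ∎

Let $u$ be orthonormal in $\mathcal H_0$, and let $U\subset\Sigma$ be measurable. Let $\Pi$ be the orthogonal projection of $\mathcal H_0$ onto $\{f:f=0\text{ a.e. on }U\}^\perp$, and put
$$\tau(U)=\sum_jD(\Pi u_j).$$
This number is invariant under rotations of $u$. If $\eta$ is smooth, $\eta=1$ on $U$, and $f,\eta f\in\mathscr K$, then $\Pi f=\Pi(\eta f)$. Hence
$$D(\Pi f)\le D(\eta f). \tag{15}$$

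**Lemma 7.** If $U$ lies in a chart $\Omega$, then
$$\int_Ue^{4\pi(|u|^2-A_0)}dv_g\le\sup_w\int_Ue^{4\pi(|w|^2-A_\Omega)}dv_g,$$
where $w$ ranges over orthonormal systems in $H_0^1(\Omega)$ with at most $\tau(U)+2$ elements.

*Proof.* The system $\Pi u$ is Bessel and equals $u$ on $U$. Apply (5) to it, and put $n=\lceil\tau(U)\rceil$. The vertices of the polytope $\{0\le t_j\le1,\ \sum t_j\le n\}$ have all coordinates in $\{0,1\}$. So on $U$, the function $|u|^2$ is a convex combination of functions $|v|^2$, where each $v$ is an orthonormal system in $\mathcal H_0$ with at most $n$ elements. By convexity, it suffices to bound the integral for each such $v$.

The space
$$\mathcal F'=\{f\in H_0^1(\Omega)\cap\mathscr K:\ f\text{ is $D$-orthogonal to every }v_j\}$$
is closed, with codimension at most $n+1$ in $H_0^1(\Omega)$. Let $w$ be an orthonormal basis of its orthogonal complement there. Lemma 6 gives $|v|^2-A_0\le|w|^2-A_\Omega$. ∎

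**Lemma 8.** If $U$ is the core of a chart $\Omega$ and $u$ is orthonormal in $\mathcal H_0$, then
$$\int_Ue^{4\pi(|u|^2-A_0)}dv_g\le C\big(1+D_\Omega(u)\big).$$

*Proof.* Choose $\eta\in C_c^\infty(\Omega)$ with $0\le\eta\le1$, $\eta=1$ on $U$, and $|\nabla\eta|\le4$ in the flat coordinates. The set $\Omega\setminus U$ consists of one or two rings of fixed shape.

Consider the following linear conditions on $f\in\mathscr K$: its flat mean on each ring is zero, and $\eta f\in\mathscr K$. Under these conditions, (15) and Poincaré's inequality on the rings give $D(\Pi f)\le CD_\Omega(f)$. There are at most three conditions, so after a rotation every $u_j$ with $j>3$ satisfies them. Thus
$$\tau(U)\le3+CD_\Omega(u).$$

By Lemma 7, it remains to show that $\int_Ue^{4\pi(|w|^2-A_\Omega)}dv_g\le C(n+1)$ for every orthonormal $n$-element system $w$ in $H_0^1(\Omega)$. For a disc, this follows from (13) and Theorem 2(a).

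For a cylinder, use $z=e^{-t+i\theta}$ to identify $\Omega$ with the annulus $\{e^{-T}<|z|<1\}$. The function $m=\min(t,T)/\sqrt{2\pi T}$ is a unit vector in $H_0^1(B_1)$. It is harmonic on the annulus, so $(m,w)$ is orthonormal in $H_0^1(B_1)$. On the annulus, $4\pi m^2=2t^2/T$ and $d^2z=e^{-2t}dt\,d\theta$. By (14) and Theorem 2(a),
$$\int_Ue^{4\pi(|w|^2-A_\Omega)}dv_g\le C\int_{B_1}e^{4\pi(m^2+|w|^2)}d^2z\le C(n+1).\qquad∎$$

## 4. The upper bound in Theorem 1

**Lemma 9.** The surface $\Sigma$ is covered by the cores of at most $C|\chi|$ charts, such that each point lies in at most $C$ of the charts.

*Proof.* The statement is conformally invariant. If $\chi>0$, uniformisation leaves only the round sphere and the round projective plane, and compactness suffices. If $\chi<0$, use the conformal hyperbolic metric, whose area is $2\pi|\chi|$.

Suppose first that $\Sigma$ is orientable. The collar theorem [5, Theorems 4.1.1 and 4.1.6] gives the following facts.

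- There are at most $\frac32|\chi|$ simple closed geodesics of length $\ell\le2\operatorname{arsinh}1$.
- They have pairwise disjoint collars $\{|s|<\operatorname{arsinh}(1/\sinh(\ell/2))\}$, with metric $ds^2+(\ell/2\pi)^2\cosh^2s\,d\theta^2$.
- Outside the collars, the injectivity radius is at least $\operatorname{arsinh}1$.
- In a collar, at distance $d$ from its boundary, $\sinh(\mathrm{inj})=\cosh(\ell/2)\cosh d-\sinh d\ge e^{-d}$.

In conformal coordinates a collar is $(-Y,Y)\times\mathbb R/2\pi\mathbb Z$, with length factor at most $(\ell/2\pi)\coth(\ell/2)<1$. Take as charts the collars with $Y>2$. Every point outside their cores then has injectivity radius at least $2r_0$, where $r_0=\frac12\operatorname{arsinh}(e^{-2})$.

Choose a maximal $r_0/3$-separated set among these remaining points. Add as charts the discs of radius $r_0$ centred on this set. Their cores contain the concentric discs of radius $r_0/3$, so all the cores together cover $\Sigma$. The concentric discs of radius $r_0/6$ are embedded and disjoint. Comparing areas bounds the number of discs by $C|\chi|$ and their multiplicity by $C$.

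If $\Sigma$ is not orientable, apply the collar theorem to its orientation cover. The deck involution $\iota$ permutes the collars. Consider a collar with $Y>2$.

- If it is not $\iota$-invariant, it projects injectively and gives a chart.
- If it is invariant, then $\iota(t,\theta)=(-t,\theta+\pi)$, since $\iota$ is a free, orientation-reversing isometric involution. We use the half $\{0<t<Y\}$, together with a fixed number of flat unit discs centred in $\{|t|\le1\}$ whose cores cover that set. All of these project injectively.

At the remaining points of $\Sigma$ the injectivity radius is at least $r_0$. Indeed, the square of a noncontractible loop is noncontractible and lifts to a closed loop. We cover these points by discs as before. ∎

**Proof of (3).** For $\alpha=0$, sum Lemma 8 over the charts of Lemma 9:
$$\int_\Sigma e^{4\pi(|u|^2-A_0)}dv_g\le C|\chi|+CD(u)=C(|\chi|+N).$$

Now let $0\le\alpha<\lambda_g$, and let $u$ be orthonormal in $\mathcal H_\alpha$. Its orthogonal complement $\mathcal F$ is closed of codimension $N$ in $\mathscr K$. Let $u'$ be an orthonormal basis of the orthogonal complement of $\mathcal F$ in $\mathcal H_0$. Since $\|\cdot\|_{\mathcal H_\alpha}\le\|\cdot\|_{\mathcal H_0}$, Lemma 6 with $\mathcal F'=\mathcal F$ gives
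$$|u|^2-A_\alpha\le|u'|^2-A_0 . \tag{16}$$
This proves (3), and with it the upper bound in (4). ∎

## 5. Lower bounds

Let $\sigma$ be a bounded, compactly supported probability density on $\mathbb R^2$. Put
$$V(y)=\int\log\frac1{|y-y'|}\,\sigma(y')\,dy',\qquad I=\int V\sigma\,dy .$$

**Lemma 10.** Let $f_1,\dots,f_n\in C_c^\infty(\mathbb R^2)$, $n\ge0$, be $D$-orthonormal with $\int f_j\sigma\,dy=0$. Then for every $k\ge1$,
$$S_{k(n+1)}(g,\alpha)\ge k\,M(g,\alpha)\int_{\mathbb R^2}e^{4\pi|f|^2+4V-2I}\,dy .$$

*Proof.* For a finite-dimensional subspace $E\subset\mathcal H_\alpha$, let $\rho_E$ be the sum of squares of an orthonormal basis. It does not depend on the basis, and it increases with $E$.

Fix $p\in\Sigma$ and an isothermal coordinate $z$ centred at $p$, with $g=|dz|^2$ at $p$. Write $z=\varepsilon y$. Let $b\in\mathcal H_\alpha$ represent the functional $\ell(h)=\int h(\varepsilon y)\sigma(y)\,dy$. Put $L=\frac1{2\pi}\log\frac1\varepsilon+A_\alpha(p)$. The expansion of $G_\alpha$ near $(p,p)$ gives, locally uniformly in $y$ as $\varepsilon\to0$,
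$$b(\varepsilon y)=L+\frac{V(y)}{2\pi}+o(1),\qquad\|b\|^2=\ell(b)=L+\frac I{2\pi}+o(1).$$
So $m=b/\|b\|$ satisfies $4\pi m(\varepsilon y)^2=4\pi L+4V(y)-2I+o(1)$.

Extend $f_j(z/\varepsilon)$ by zero, and subtract the constant $c_j=O(\varepsilon^2)$ that puts it in $\mathscr K$. Call the result $f_j^\varepsilon$. Since $\ell(f_j^\varepsilon)=-c_j$, the Gram matrix of $(m,f^\varepsilon)$ in $\mathcal H_\alpha$ is the identity plus $O(\varepsilon^2)$. The span $E_p$ of these functions therefore satisfies
$$\rho_{E_p}\ge(1-O(\varepsilon^2))(m^2+|f^\varepsilon|^2).$$
As $\varepsilon^2L\to0$, for each fixed $R$ we obtain
$$\liminf_{\varepsilon\to0}\int_{|z|<R\varepsilon}e^{4\pi\rho_{E_p}}dv_g\ge e^{4\pi A_\alpha(p)}\int_{B_R}e^{4\pi|f|^2+4V-2I}dy .$$

Do this at $k$ distinct points $p_i$, and take a space $E$ of dimension $k(n+1)$ containing all the $E_{p_i}$. For small $\varepsilon$ the $k$ discs are disjoint, and $\rho_E\ge\rho_{E_{p_i}}$ for each $i$. Add the $k$ estimates. Finally let $R\to\infty$, and let the $p_i$ tend to a maximum point of $A_\alpha$. ∎

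**The lower bound in (4).** For $\sigma=\pi^{-1}(1+|y|^2)^{-2}$ we have $V=-\frac12\log(1+|y|^2)$ and $I=-\frac12$. Hence $\int e^{4V-2I}dy=\pi e$. Apply Lemma 10, with $n=0$ and $k=N$, to normalised truncations of this density. Their potentials converge pointwise to $V$, and their energies converge to $I$. Fatou's lemma gives $S_N\ge\pi eNM$.

**Optimality of $N+|\chi|$.** By Brooks and Makover [4], there are closed hyperbolic surfaces with $|\chi|\to\infty$ whose injectivity radius and first nonzero eigenvalue are at least a fixed $c_1>0$. On these surfaces $\mathscr K$ is the mean-zero space.

Fix a point $x$. Let $\Gamma$ be the Green function of the hyperbolic plane with pole $x$, multiplied by a fixed radial cutoff that equals $1$ near $x$ and is supported in $B(x,c_1)$. Put $h=G_0(x,\cdot)-\Gamma$. Up to sign, $\Delta h$ is the sum of $1/\mathrm{vol}(\Sigma)$ and a fixed smooth function supported in that disc. So $\Delta h$ is uniformly bounded in $L^2$ and in $L^\infty$. The mean of $h$ is $O(1/\mathrm{vol}(\Sigma))$.

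The spectral gap now bounds $\|h\|_2$, and the local elliptic estimate bounds $h(x)$. Thus $M(g,0)\le C$ on these surfaces. Since $S_N\ge\mathrm{vol}(\Sigma)=2\pi|\chi|$ and $S_N\ge\pi eNM$, we get $S_N\ge c(N+|\chi|)M$. This completes the proof of Theorem 1. ∎

## 6. Proofs of Theorem 3 and Corollary 4

**Lower limit.** In Lemma 10, take $f$ supported in $B_1$, and take $\sigma$ uniform on $\{1<|y|<1+\beta\}$. Then $|V|\le\log(1+\beta)$ on $B_{1+\beta}$, and $|I|\le\log(1+\beta)$. Let $\beta\to0$.

By density, Gram–Schmidt and Fatou's lemma, smooth compactly supported systems suffice in the definition of $s_n$. Therefore $S_{k(n+1)}\ge ks_nM$ for all $k$ and $n$. Since $S_N$ is nondecreasing in $N$, it follows that $\liminf S_N/N\ge\kappa M$.

**Upper limit.** By (16), it suffices to show that
$$\limsup\frac1N\int_\Sigma e^{4\pi(|u|^2-A_0)}dv_g\le\kappa \tag{17}$$
along any sequence of orthonormal $N$-element systems $u$ in $\mathcal H_0$ with $N\to\infty$. Pass to a subsequence that realises the upper limit and along which $N^{-1}|\nabla u|^2dv_g$ converges weakly to a probability measure $\nu$. By Ky Fan's principle,
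$$\int|u|^2dv_g\le\sum_{j\le N}\lambda_j^{-1}=o(N).$$

Fix $\varepsilon\in(0,1)$. Cover $\Sigma$ by finitely many open sets $W_i$ with $\nu(\partial W_i)=0$, each contained in the part $\{|z|<\varepsilon\}$ of a disc chart. Put $U_i=W_i\setminus\bigcup_{j<i}W_j$. Then $\sum\nu(\overline U_i)=1$. So we can choose smooth functions $\eta_i$, equal to $1$ on $\overline U_i$, with $\sum\int\eta_i^2\,d\nu\le1+\varepsilon$.

For each $i$, a rotation makes $\eta_iu_j\in\mathscr K$ for all $j\ge2$. By (15),
$$\tau(U_i)\le1+D(\eta_iu)=N\int\eta_i^2\,d\nu+o(N).$$
Lemma 7, (13) and $s_n\le\kappa(n+1)$ give
$$\int_{U_i}e^{4\pi(|u|^2-A_0)}dv_g\le(1-\varepsilon^2)^{-2}\,\kappa\,(\tau(U_i)+3).$$
Sum over $i$ and divide by $N$. Letting $N\to\infty$ and then $\varepsilon\to0$ proves (17).

**The bound on $\kappa$.** On the unit round sphere,
$$\mathcal G=-\frac1{2\pi}\log\sin\frac d2-\frac1{4\pi},$$
so $M(g_0,0)=4/e$. Let $u$ be a $D$-orthonormal basis of the spherical harmonics of degrees $1,\dots,l$. Then $N=(l+1)^2-1$, and the addition formula gives
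$$4\pi|u|^2=\sum_{k=1}^l\frac{2k+1}{k(k+1)}=2\log l+2\gamma-1+o(1).$$
Hence $\kappa\cdot4/e\ge4\pi e^{2\gamma-1}$, that is, $\kappa\ge\pi e^{2\gamma}$. This proves Theorem 3. ∎

**Corollary 4(a).** Use (11) with the round Green function, and let $\Delta$ be the nonnegative round Laplacian. Then
$$\mu=\Big(\frac1{4\pi}+\frac{\Delta\phi}{8\pi}\Big)dv_{g_0},\qquad P=\frac{\phi-\bar\phi}{8\pi},\qquad\int P\,d\mu=\frac{D(\phi)}{64\pi^2},$$
where $\bar\phi$ is the round average of $\phi$. Measuring distance in $g$ adds $\phi/4\pi$ to the Robin function. Thus
$$4\pi A_0=\log\frac4e+\phi-(\phi-\bar\phi)+\frac{D(\phi)}{16\pi}=\log\frac4e+\frac{\mathcal L}{16\pi}.$$
So $A_0$ is constant and $\pi eM=4\pi e^{\mathcal L/16\pi}$. Now apply (4).

**Corollary 4(b).** By (12), $A_\alpha=(\lambda_g-\alpha)^{-1}\sum_{j\le m}\varphi_j^2+O(1)$, uniformly on $\Sigma$ as $\alpha\uparrow\lambda_g$. Again apply (4). ∎
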